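# A one-step proof of polynomial mixing for the Ginzburg–Landau equation kicked at random times

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nersesyan proved that the complex Ginzburg–Landau equation, driven by unbounded random kicks at Poisson times, has a unique stationary measure and mixes faster than any power of $t$. We give a short proof of this theorem under weaker hypotheses. It consists of two energy estimates and one inequality for a single step of a coupling. The inequality is an approximate contraction in a Hölder distance, whose exponent we then take to be a small negative power of the time horizon. The proof uses no stopping times, martingale inequalities, recurrence estimates, renewal arguments or abstract mixing criteria.

## 1. Introduction

### Setting

Let $D\subset\mathbb R^n$, $n\le4$, be a bounded domain with $C^2$ boundary, and let $\nu,\beta,\lambda>0$. Consider

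$$
\dot u-\nu\Delta u+i\beta|u|^2u=\sum_{k\ge1}\eta_k\,\delta(t-\tau_k),\qquad u|_{\partial D}=0. \tag{1}
$$

Here $\tau_k=t_1+\dots+t_k$, and the waiting times $t_k$ are independent and exponential with parameter $\lambda$. The kicks $\eta_k$ are independent copies of a random element $\eta$ of $H=H^1_0(D;\mathbb C)$, and are independent of the $t_k$. We write $\mathcal N_t$ for the number of kicks up to time $t$.

All spaces, bases and spans are taken over $\mathbb R$. We write $(u,v)=\operatorname{Re}\int_D u\bar v$, $\|u\|$ for the $L^2$ norm and $|u|_p$ for the $L^p$ norm. The norm of $H$ is $\|\nabla u\|$. Let $e_1,e_2,\dots$ be an orthonormal eigenbasis of the Dirichlet operator $-\Delta$ in $L^2(D;\mathbb C)$, with eigenvalues $\alpha_1\le\alpha_2\le\cdots$. Put $E_m=\operatorname{span}(e_1,\dots,e_m)$.

For initial data in $H$, the unforced equation has a unique solution in $C(\mathbb R_+;H)\cap L^2_{\rm loc}(\mathbb R_+;H^2)$. This is standard, and the argument is recalled after Lemma 1. Let $S_t$ be its flow. A solution of (1) follows $S_t$ between kicks and jumps by $\eta_k$ at time $\tau_k$. It is a Markov process, because the driving compound Poisson process has stationary independent increments. Let $P_t$ and $P_t^*$ be its semigroups on functions and on measures. The dual-Lipschitz distance is

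$$
\|\mu_1-\mu_2\|_{\mathcal L}^*=\sup\Big\{\Big|\int f\,d\mu_1-\int f\,d\mu_2\Big|:\ \sup|f|+\operatorname{Lip}_H(f)\le1\Big\}.
$$

### Previous results

**Theorem A** (Nersesyan [N, Theorem 4.2]). *Let $\eta=\sum_j b_j\xi_jg_j$, where $\{g_j\}$ is an orthonormal basis of $H$, $b_j\ge0$ and $B=\sum_j b_j^2<\infty$. Assume that the real random variables $\xi_j$ are independent, have densities $p_j$ of bounded variation, charge every neighbourhood of $0$, and satisfy $\sup_j\mathbb E|\xi_j|^r\le\sigma_r<\infty$ for every $r\ge1$. Regard $D,\nu,\beta,\lambda$ and the $\sigma_r$ as fixed.*

*For every $B>0$ there is $N'$ with the following property. If, for some $N$,*

$$E_{N'}\subset\operatorname{span}(g_1,\dots,g_N)\quad\text{and}\quad b_1,\dots,b_N\neq0,$$

*then (1) has a unique stationary probability measure $\mu$. Moreover, for every probability measure $\mu'$ on $H$,*

$$
\|P_t^*\mu'-\mu\|^*_{\mathcal L}\le C_p\Big(1+\int\mathcal H\,d\mu'\Big)t^{-p},\qquad p\ge1,\ t>0.
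$$

*Here $\mathcal H(u)=\alpha\|\nabla u\|^2+\frac\beta4|u|_4^4$ for a small constant $\alpha>0$, and $C_p$ does not depend on $\mu'$.*

The proof in [N] is the only one I know of. It uses the coupling of Kuksin and Shirikyan [KS1] within the scheme of Shirikyan [S]. One waits until both trajectories enter a small ball, tries to keep them coupled forever, and starts again after each failure.

Later methods for this kind of problem keep that structure. This applies to Gao's criterion for polynomial mixing [G, Theorem 1.2] and to the recent work of Nersesyan and Pan [NP]. The closest to our argument is the criterion of Liu, Lu and Shi [LLS] for Gaussian noise. Like us, they use a distance multiplier whose logarithm has negative mean. They then obtain the rate through a logarithmic gauge, returns to a Lyapunov set, and a renewal–reset coupling.

Shorter proofs are available when some fixed distance is contracted [K, HM, HMS, BKS]. Such a contraction is normally derived from a positive moment of the Lipschitz constant of the dynamics. For (1), the available bounds on that constant are exponential in a power of the size of the solution. Under the hypotheses of Theorem A, they need not have any finite positive moment.

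### What is new

We prove the following statement, which contains Theorem A (see Section 5). The total variation distance is $\|\mu_1-\mu_2\|_{\rm var}=\sup_\Gamma|\mu_1(\Gamma)-\mu_2(\Gamma)|$.

**Theorem B.** *There is $C_*=C_*(D,\nu,\beta,\lambda)$ with the following property. Suppose that $\mathbb E|\eta|_4^r<\infty$ for all $r\ge1$, and that for some $m\ge1$ and $L\ge1$,*

$$\log\alpha_{m+1}\ge C_*\big(1+\mathbb E|\eta|_4^4\big), \tag{2}$$

$$\|\operatorname{Law}(\eta+h)-\operatorname{Law}(\eta)\|_{\rm var}\le L\|h\|\qquad\text{for all }h\in E_m. \tag{3}$$

*Then (1) has a unique stationary probability measure $\mu$ on $H$. For each $p\ge1$ there is $C_p$ such that, for every probability measure $\mu'$ on $H$ and every $t>0$,*

$$
\|P_t^*\mu'-\mu\|^*_{\mathcal L}\le C_p\Big(1+\int|u|_4^4\,\mu'(du)\Big)t^{-p}. \tag{4}
$$

Thus the kicks need not have independent coordinates or charge neighbourhoods of $0$. Neither the kicks nor the initial law need moments in $H^1$. The rate is the same as in Theorem A.

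The main contribution is the proof. We use a distance with Hölder exponent $\gamma$. One step of the coupling contracts it by a factor $1-\gamma^\kappa$, for a fixed $\kappa$, up to an error smaller than every power of $\gamma$. To estimate the law at time $t$, we take $\gamma^\kappa=t^{-1/2}$ and iterate. The table shows what this replaces.

| In [N] | Here |
|---|---|
| $H^1$ Lyapunov functional; $H^2$ bounds for solutions and their differences | Two short energy estimates (Lemma 1) |
| Burkholder's inequality; laws of large numbers; moments of the decoupling time | $e^x\le1+x+x^2$ for $x\le1$ (Lemma 2, Case 1) |
| Irreducibility of the coupled chain; exponential moments of hitting times | One long waiting time (Lemma 2, Case 2) |
| Renewal construction of the coupling time, with its moments taken from the argument of [S] | A geometric series |
| Tightness; the Bogolyubov–Krylov argument; moments of stationary measures | The Cauchy criterion |

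Several ingredients are borrowed. Coupling the low modes and squeezing the high ones comes from [FP, KS1]. Exponentially weighted distances appear in [HM, BKS], and the split into near and far pairs in [HMS]. Turning a negative mean logarithm into contraction of a small power is a classical device for random matrix products [LP]. What I believe to be new is Lemma 2, together with the choice of an exponent depending on the time horizon.

Besides basic Sobolev space and linear parabolic theory, we use two textbook facts [KS2, §§1.2.3–1.2.4].

* The probability measures on $H$ form a complete metric space under $\|\cdot\|_{\mathcal L}^*$, and convergence in this space is weak convergence.
* Two probability measures on $H$ have a *maximal coupling*: random variables with these laws that differ with probability equal to the total variation distance. If the measures depend measurably on a parameter in a Polish space, the coupling can be chosen measurable in that parameter.

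## 2. Two energy estimates

In this section, constants depend only on $D,\nu,\beta$.

**Lemma 1.** *There are $a,A>0$ such that, with $W(u,v)=A(|u|_4^4+|v|_4^4)$, for all $u,v\in H$ and $t\ge0$,*

$$|S_tu|_4\le e^{-at}|u|_4, \tag{5}$$

$$\|S_tu-S_tv\|^2+\nu t\,\|\nabla(S_tu-S_tv)\|^2\le e^{2W(u,v)}\|u-v\|^2. \tag{6}$$

*Proof.* Write $u,v$ for two unforced solutions, with initial data $u_0,v_0$. Since $n\le4$, we have $H^1\subset L^4$. Hence

$$
|u|_8^4\le C\big\|\nabla|u|^2\big\|^2\le C\|\nabla u\|^2\|u\|_{H^2}^2,\qquad \big\||u|^3\big\|^2\le|u|_8^4\,|u|_4^2. \tag{7}
$$

So $|u|^2u$ and $\dot u$ belong to $L^2_{\rm loc}(\mathbb R_+;L^2)$, and $|u|^2u\in H$ for almost every $t$. This justifies the computations below.

The nonlinear term is orthogonal to $|u|^2u$. Therefore, by (7),

$$
\frac d{dt}|u|_4^4=4\nu(|u|^2u,\Delta u)=-4\nu\int_D|u|^2|\nabla u|^2-2\nu\big\|\nabla|u|^2\big\|^2\le-c|u|_8^4 .
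$$

Since $|u|_4\le C|u|_8$, this gives (5). It also gives

$$\int_0^\infty|u|_8^4\,dt\le C|u_0|_4^4. \tag{8}$$

The difference $w=u-v$ solves $\dot w=\nu\Delta w-F$, where $|F|\le2\beta(|u|^2+|v|^2)|w|$. By the Hölder and Sobolev inequalities,

$$\|F\|^2\le\nu\varphi\|\nabla w\|^2,\qquad\text{where }\varphi=C(|u|_8^4+|v|_8^4).$$

Young's inequality now yields

$$
\begin{aligned}
\tfrac d{dt}\|w\|^2&=-2\nu\|\nabla w\|^2-2(F,w)\le-\nu\|\nabla w\|^2+\varphi\|w\|^2,\\
\tfrac d{dt}\|\nabla w\|^2&=-2\nu\|\Delta w\|^2+2(F,\Delta w)\le\varphi\|\nabla w\|^2 .
\end{aligned}
$$

So $y=\|w\|^2+\nu t\|\nabla w\|^2$ satisfies $\dot y\le\varphi y$. By (8), $\int_0^\infty\varphi\,dt\le2W(u_0,v_0)$ for a suitable $A$. Gronwall's inequality gives (6). ∎

By (6), each $S_t$ is continuous on $H$. For almost every realization of the force, the solution of (1) at time $t$ is thus a continuous function of its initial value. Hence $P_t$ preserves bounded continuous functions.

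*Remark.* The same estimates give the well-posedness recalled in Section 1. Uniqueness follows from the proof of (6). For existence, use the globally Lipschitz nonlinearity $i\beta\min(|u|^2,R)u$. Estimates (5) and (8) are unchanged, so (7) bounds this term in $L^2(\mathbb R_+;L^2)$ uniformly in $R$. The linear theory then bounds the solutions in $L^2(0,T;H^2\cap H)\cap H^1(0,T;L^2)$. This space embeds in $C([0,T];H)$, and compactly in $L^2((0,T)\times D)$, so we may let $R\to\infty$ along a subsequence.

## 3. One step of the coupling

From now on we assume the hypotheses of Theorem B; the constant $C_*$ is fixed in (13). Constants $C,C_r,C_p$ may depend on the data of that theorem and on their subscripts. They never depend on the states, on time, or on $\gamma$.

### The coupling

Let $\Pi$ be the $L^2$-orthogonal projection onto $E_m$. Given $z=(u,v)\in H\times H$, draw an exponential time $\theta$ with parameter $\lambda$, and put $w=S_\theta u-S_\theta v$.

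Conditionally on $\theta$, draw a pair of kicks $\zeta=(\eta,\tilde\eta)$, each having the prescribed kick law, so that $\eta+\Pi w$ and $\tilde\eta$ are maximally coupled. The new state and the event of success are

$$
z'=(u',v')=(S_\theta u+\eta,\ S_\theta v+\tilde\eta),\qquad G=\{\tilde\eta=\eta+\Pi w\}.
$$

By (3) and the definition of $G$,

$$
\mathbb P(G^c\mid\theta)\le L\|w\|,\qquad u'-v'=(I-\Pi)w\ \text{ on }G. \tag{9}
$$

### Moments

Write $W=W(z)$ and $W'=W(z')$. The function $W^{1/4}$ is a norm on pairs, so (5) gives

$$W'^{1/4}\le e^{-a\theta}W^{1/4}+W(\zeta)^{1/4}. \tag{10}$$

For $r\ge1$, put

$$q_r=(\mathbb Ee^{-4ra\theta})^{1/(4r)}<1,\qquad M_r=(2A)^r\,\mathbb E|\eta|_4^{4r}.$$

Then $\mathbb E[W(\zeta)^r\mid\theta]\le M_r$. Apply Minkowski's inequality in $L^{4r}(\mathbb P)$ to (10), and then the convexity bound $(qx+y)^s\le qx^s+(1-q)^{1-s}y^s$ with $s=4r$. This gives

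$$\mathbb EW'^{\,r}\le q_rW^r+(1-q_r)^{1-4r}M_r. \tag{11}$$

### A weighted distance

Put $K=(1-q_1)^{-1}>1$ and

$$\rho(z)=L\,e^{KW(z)}\|u-v\|.$$

We have $\|(I-\Pi)w\|\le\alpha_{m+1}^{-1/2}\|\nabla w\|$. Therefore (6) and (9) imply

$$
\mathbb P(G^c)\le\rho(z),\qquad \rho(z')\le e^Y\rho(z)\ \text{ on }G, \tag{12}
$$

where

$$Y=KW'-(K-1)W-\tfrac12\log(\nu\alpha_{m+1}\theta).$$

Since $Kq_1=K-1$, inequality (11) with $r=1$ gives

$$\mathbb EY\le 2AK^4\,\mathbb E|\eta|_4^4-\tfrac12\mathbb E\log(\nu\theta)-\tfrac12\log\alpha_{m+1}.$$

We choose

$$C_*=\max\{4AK^4,\ 6+|\mathbb E\log(\nu\theta)|\}, \tag{13}$$

which depends only on $D,\nu,\beta,\lambda$. Using (2), (11) and the fact that $\log\theta$ has all moments, we obtain for every $z$

$$\mathbb EY\le-3,\qquad \mathbb E|Y|^r\le C_r(1+W)^r\quad(r\ge1). \tag{14}$$

### The key inequality

For $0<\gamma<1$, define

$$d_\gamma(z)=\min\{1,\ (\rho(z)/\gamma)^\gamma\}.$$

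Note that $\min\{1,\rho\}\le\min\{1,\rho/\gamma\}\le d_\gamma\le1$.

**Lemma 2.** *Let $\kappa=2+3\lambda/a$. There is $\gamma_0\in(0,1/4]$ such that, for all $0<\gamma\le\gamma_0$, $r\ge1$ and $z\in H\times H$,*

$$
\mathbb E\,d_\gamma(z')\le(1-\gamma^\kappa)\,d_\gamma(z)+C_r\gamma^r(1+W(z))^{3r}. \tag{15}
$$

*Proof.* Write $d=d_\gamma(z)$ and $d'=d_\gamma(z')$. If $\gamma(1+W)^3\ge1$, then (15) holds with $C_r=1$, because $d'\le1$. So assume that $1+W\le\gamma^{-1/3}$. Below, "for small $\gamma$" refers to a threshold independent of $z$ and $r$.

*Case 1: $\rho(z)<\gamma$.* Here $d=(\rho(z)/\gamma)^\gamma$. By (12), $\mathbb P(G^c)\le\gamma d$, and $d'\le e^{\gamma Y}d$ on $G$. The polynomial $1+x+x^2$ is positive on $\mathbb R$, and is at least $e^x$ for $x\le1$. Hence

$$d'\le(1+\gamma Y+\gamma^2Y^2)\,d+\mathbf 1_{G^c}+\mathbf 1_{\{\gamma Y>1\}}.$$

By (14), $\gamma^2\mathbb EY^2\le C\gamma^{4/3}\le\gamma$ for small $\gamma$. Taking expectations and using Markov's inequality, we get

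$$
\mathbb Ed'\le(1-3\gamma+\gamma)d+\gamma d+\gamma^r\mathbb E|Y|^r\le(1-\gamma)d+C_r\gamma^r(1+W)^r .
$$

This implies (15).

*Case 2: $\rho(z)\ge\gamma$.* Here $d=1$. The event $\Gamma=\{e^{-a\theta}\le\gamma^3\}$ has probability $\gamma^{3\lambda/a}$. On $\Gamma$ we have $e^{-a\theta}W^{1/4}\le\gamma^2$, so $\|w\|\le C\gamma^2$ by (5).

By (9), $\mathbb P(G^c\mid\theta)\le1/4$ on $\Gamma$ for small $\gamma$. By Markov's inequality, $\mathbb P(W(\zeta)>4M_1\mid\theta)\le1/4$. So the event

$$\Gamma\cap G\cap\{W(\zeta)\le4M_1\}$$

has probability at least $\frac12\gamma^{3\lambda/a}$.

On this event, $W'\le C$ by (10), and $\|u'-v'\|\le\|w\|\le C\gamma^2$ by (9). Thus $\rho(z')\le C\gamma^2\le\gamma/e$ for small $\gamma$, and so $d'\le e^{-\gamma}\le1-\gamma/2$. Elsewhere $d'\le1$. Therefore

$$\mathbb Ed'\le1-\tfrac14\gamma^{1+3\lambda/a}\le1-\gamma^\kappa .\qquad∎$$

## 4. Proof of Theorem B

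Iterate the step $z\mapsto z'$, starting from $z_0=(u_0,v_0)$. This produces a Markov chain $z_k=(u_k,v_k)$, with waiting times $t_k$ and kicks $(\eta_k,\tilde\eta_k)$.

Conditionally on the past, each of $(t_k,\eta_k)$ and $(t_k,\tilde\eta_k)$ has law $\operatorname{Exp}(\lambda)\otimes\operatorname{Law}(\eta)$. So each of these two sequences is i.i.d. with that law. Consequently, with $\tau_0=0$, the processes

$$u(t)=S_{t-\tau_k}u_k,\qquad v(t)=S_{t-\tau_k}v_k\qquad(\tau_k\le t<\tau_{k+1})$$

have the laws of the solutions of (1) starting from $u_0$ and $v_0$. We claim that, for all $p\ge1$ and $t>0$,

$$
\mathbb E\min\{1,\|\nabla(u(t)-v(t))\|\}\le C_p(1+W(z_0))\,t^{-p}. \tag{16}
$$

**Step 1: iteration.** Fix $p$ and $t$. The left side of (16) is at most $1$. So we may assume that $W(z_0)\le t^p$, and that $t$ is large enough to have $\lambda t\ge4$ and

$$\gamma:=t^{-1/(2\kappa)}\le\gamma_0 .$$

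Put $r=(6p+1)\kappa$ and $k_0=\lceil\lambda t/4\rceil$. Iterating (11), we find that for $k\ge k_0$,

$$\mathbb EW(z_k)^{3r}\le q_{3r}^{\lambda t/4}\,t^{3rp}+C_p\le C_p'.$$

Lemma 2 and the Markov property therefore give

$$\mathbb Ed_\gamma(z_{k+1})\le(1-\gamma^\kappa)\,\mathbb Ed_\gamma(z_k)+C_p\gamma^r,\qquad k\ge k_0 .$$

We have $\gamma^\kappa=t^{-1/2}$ and $\gamma^{r-\kappa}=t^{-3p}$. Summing a geometric series, we obtain for all $k\ge\lambda t/2$

$$
\mathbb Ed_\gamma(z_k)\le(1-t^{-1/2})^{\lambda t/4-1}+C_pt^{-3p}\le C_p't^{-3p}. \tag{17}
$$

**Step 2: continuous time.** By the Chernoff bound for a Poisson variable, $\lambda t/2\le\mathcal N_t\le2\lambda t$ outside an event of probability at most $2e^{-ct}$. The probability of a kick in $[t-t^{-p},t]$ is at most $\lambda t^{-p}$. If there is no such kick, then (6) gives

$$\|\nabla(u(t)-v(t))\|\le\nu^{-1/2}t^{p/2}\rho(z_{\mathcal N_t}).$$

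Since $\min\{1,\rho\}\le d_\gamma$, the left side of (16) is at most

$$
2e^{-ct}+\lambda t^{-p}+Ct^{p/2}\sum_{\lambda t/2\le k\le2\lambda t}\mathbb Ed_\gamma(z_k).
$$

By (17), this is at most $C_pt^{-p}$. This proves (16).

**Step 3: the stationary measure.** Let $\mu_t=P_t^*\delta_0$. If $\sup|f|+\operatorname{Lip}_H(f)\le1$, then $|f(u)-f(v)|\le2\min\{1,\|\nabla(u-v)\|\}$. Take $v_0=0$ in (16) and integrate over $u_0$. For every probability measure $\mu'$, this gives

$$
\|P_t^*\mu'-\mu_t\|_{\mathcal L}^*\le C_p\Big(1+\int|u|_4^4\,\mu'(du)\Big)t^{-p}. \tag{18}
$$

By (5), the solution starting from $0$ satisfies $|u(s)|_4\le\sum_{k\le\mathcal N_1}|\eta_k|_4$ for $0\le s\le1$. The right side has a finite fourth moment. So (18), with $\mu'=\mu_s$ and exponent $p+1$, yields

$$\|\mu_{t+s}-\mu_t\|_{\mathcal L}^*\le C_pt^{-p-1},\qquad0\le s\le1 .$$

Summing over unit intervals shows that $\mu_t$ is Cauchy as $t\to\infty$. Its limit $\mu$ satisfies $\|\mu_t-\mu\|^*_{\mathcal L}\le C_pt^{-p}$ for $t\ge1$. Together with (18), this proves (4) for $t\ge1$. For $t<1$, (4) is trivial.

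Since $P_s$ preserves bounded continuous functions, $P_s^*\mu=\lim_{t\to\infty}\mu_{t+s}=\mu$. So $\mu$ is stationary.

Finally, (4) shows that $P_tf(u)\to\int f\,d\mu$ for every $u\in H$ and every bounded Lipschitz $f$. If $\mu'$ is any stationary probability measure, dominated convergence gives

$$\int f\,d\mu'=\int P_tf\,d\mu'\longrightarrow\int f\,d\mu .$$

Hence $\mu'=\mu$. ∎

## 5. Theorem B implies Theorem A

Let $\eta$ be as in Theorem A. By Jensen's inequality, for $r\ge1$,

$$\mathbb E\|\nabla\eta\|^{2r}=\mathbb E\Big(\sum_jb_j^2\xi_j^2\Big)^r\le B^r\sigma_{2r}.$$

By the Sobolev inequality, $|\eta|_4$ therefore has all moments, and $\mathbb E|\eta|_4^4\le C_DB^2\sigma_4$ with $C_D$ depending only on $D$. Since $\alpha_j\to\infty$, we can choose $N'$ so that

$$\log\alpha_{N'+1}\ge C_*(1+C_DB^2\sigma_4).$$

Then (2) holds with $m=N'$. This $N'$ depends only on $B,\sigma_4,D,\nu,\beta,\lambda$.

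Suppose that $E_{N'}\subset\operatorname{span}(g_1,\dots,g_N)$ and $b_1,\dots,b_N\ne0$. Adding $h=\sum_{j\le N}h_jg_j$ to $\eta$ shifts $\xi_j$ by $h_j/b_j$ for each $j\le N$. A function of bounded variation satisfies

$$\int_{\mathbb R}|p_j(x-s)-p_j(x)|\,dx\le|s|\operatorname{Var}(p_j),$$

where $\operatorname{Var}$ denotes total variation. Shifting the independent coordinates one at a time, we get

$$
\|\operatorname{Law}(\eta+h)-\operatorname{Law}(\eta)\|_{\rm var}\le\frac12\sum_{j\le N}\operatorname{Var}(p_j)\frac{|h_j|}{b_j}\le L\|h\|
$$

for some $L\ge1$, since all norms on a finite-dimensional space are equivalent. This proves (3).

Theorem B now applies. Since $|u|_4^4\le4\beta^{-1}\mathcal H(u)$, estimate (4) implies the estimate of Theorem A. ∎
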